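\documentclass{amsart}

\usepackage{amsfonts, amsmath, amsthm}

\numberwithin{equation}{section}
\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\T}{\mathcal T}
\newcommand{\bdy}{\partial}
\newcommand{\open}[1]{\mathring{#1}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Efficient triangulations and special spines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{BJR}, which extends \cite{JR-ann}, B.~Bryant, W.~Jaco and J.~H.~Rubinstein consider a compact, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold $M\ne\mathbb B^3$ with nonempty boundary. Their main result, Theorem 4.9, gives an algorithm that turns any triangulation of $M$ into one that is boundary-efficient and annular-efficient. Their proof, the only one we know of in the literature, has four parts. These are the theory of crushing from \cite{JR-0eff}, a search for boundary-parallel surfaces among the fundamental surfaces, the inflation construction of \cite{JR-inf}, and a cell-by-cell comparison of normal surfaces before and after inflating. We give a short proof of the full theorem, algorithm included, that uses none of these results. As in \cite{BJR}, we first improve an ideal triangulation and then give it a boundary.

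In Section 3 we describe one construction for each of these steps. The first splits some vertices of the dual graph of an ideal triangulation and asks whether one of the resulting handlebodies becomes a copy of $M$ when $2$--handles are added. If so, we obtain a smaller ideal triangulation. The second attaches $\Gamma\times I$ to the dual spine, where $\Gamma$ is a graph in $\bdy M$. The result is dual to a triangulation of $M$. A closed normal surface cannot run along $\Gamma\times I$, so the two triangulations have the same closed normal surfaces.

In Section 4 we prove the main result, Theorem \ref{main}. The key point, Proposition \ref{key}, is that the first construction succeeds whenever the ideal triangulation is not end-efficient.

The motivation for these triangulations comes from boundary slopes. A.~Hatcher \cite{Hat} showed that when $\bdy M$ is a torus, only finitely many slopes bound incompressible and $\bdy$--incompressible surfaces. Versions for normal surfaces, still with torus boundary components, appear in \cite{JS} and \cite{JRS}. J.~Hass, S.~Wang and Q.~Zhou \cite{HWZ} treat essential surfaces of bounded genus in hyperbolic manifolds with geodesic boundary. In \cite{BJR} finiteness is obtained for normal surfaces of bounded Euler characteristic in any annular-efficient triangulation. In Section 5 we prove this as well, along with its topological corollary.

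Several of our ideas are borrowed, notably from Jaco and Rubinstein, S.~Matveev, M.~Lackenby, and B.~Martelli and C.~Petronio. The Summary records these debts and compares the two proofs.

\section{Triangulations, Spines, and Normal Surfaces}
We work in the PL category. Until Section 5, $M\ne\mathbb B^3$ is a compact, connected, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold with nonempty boundary. Thus each component of $\bdy M$ is incompressible and has positive genus, and every properly embedded disk or incompressible annulus is parallel into $\bdy M$.

As in \cite{JR-0eff}, simplices need not be embedded. Intersections with a face or tetrahedron are always read in the standard simplex, before identifications. A triangulation is \emph{minimal-vertex} if it has one vertex in each boundary component and no others. The tetrahedra of an ideal triangulation of the interior $\open M$ are taken to be truncated, so that their union is $M$.

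Besides elementary $3$--manifold topology and normal surface theory, the proof of Theorem \ref{main} uses three classical results.
\begin{enumerate}
\item[(A)] From a triangulation of any compact, connected $3$--manifold with nonempty boundary one can construct an ideal triangulation of its interior (\cite{Cas}; \cite[Theorems 1.1.13 and 1.1.26]{Mat}).
\item[(B)] One can decide whether a given simple closed curve in the boundary of a compact, orientable $3$--manifold bounds a properly embedded disk, and construct such a disk if it does (\cite{Hak}; \cite[Section 4.1]{Mat}).
\item[(C)] One can decide whether a given closed surface in $M$ cobounds a product with a given component of $\bdy M$ \cite{JT}.
\end{enumerate}

\subsection{Normal surfaces}\label{normal}
The \emph{weight} $\wt(S)$ of a surface transverse to a triangulation is the number of points in which it meets the edges. A normal surface is determined up to normal isotopy by its weights on the individual edges. If it has no quadrilaterals, its components are vertex-linking. If it contains every triangle type at a vertex, then the link of that vertex is one of its components. When the frontier of a small regular neighborhood of $\bdy M$ is normal, the triangulation has \emph{normal boundary} and the components of this frontier are called \emph{boundary-linking}.

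The \emph{dual polyhedron} $P$ of a triangulation or ideal triangulation has a vertex for each tetrahedron, an edge for each face, and a $2$--cell for each edge. In the ideal case it is a special spine of $M$. The link of a point of $P\cap\open M$ is a circle, a theta graph, or, at a vertex, the complete graph $K_4$. Thickening the vertices, edges and $2$--cells to \emph{balls}, \emph{beams} and \emph{plates} gives a regular neighborhood $N(P)$.

In these terms a normal surface is a surface in $N(P)$ made up of three kinds of pieces. In each plate it has sheets parallel to the $2$--cell. In each beam it has strips, each joining two of the three adjacent plate sides. In each ball it has disks, each following an embedded cycle of $K_4$. The $3$--cycles give the triangles and the $4$--cycles give the quadrilaterals.

\subsection{Cores}
A \emph{core} is a compact submanifold $X\subset\open M$ whose complement is a collar of $\bdy M$; so $X\cong M$. The boundary of a core is called a \emph{peripheral} surface. If a peripheral surface lies in a core $Y$, then so does the core it bounds, because every component of $M\setminus Y$ meets $\bdy M$.

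Suppose a disk $D$ meets a peripheral surface $E$ exactly in $\bdy D$. Then $\bdy D$ bounds a disk in $E$. Replacing that disk by $D$ is called a \emph{swap}. Since $M$ is irreducible, the new surface is isotopic to $E$, and so is peripheral.

Fix a triangulation or ideal triangulation. A core $Y$ with boundary transverse to it is \emph{convex} if, for each face or tetrahedron $\sigma$, every component of $Y\cap\sigma$ is a disk or a ball, respectively, and meets each edge of $\sigma$ in at most one interval. The pieces into which a normal surface cuts $\sigma$ have these properties, since a normal disk meets each edge at most once. The next lemma is a form of the barrier principle of \cite{JR-0eff}.

\begin{lem}\label{barrier}
Suppose $Y$ is a convex core and $E\subset\open Y$ is a peripheral surface transverse to the triangulation. Then there is a core $X\subset\open Y$ with $\bdy X$ normal and $\wt(\bdy X)\le\wt(E)$.
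\end{lem}

\begin{proof}
Among the transverse peripheral surfaces in $\open Y$, choose $F$ of least weight and, subject to this, with fewest circles of intersection with the faces. We show that $F$ is normal.

A circle of $F$ in a face bounds a disk in that face, and the disk lies in $Y$ by convexity. Swapping along an innermost such disk and pushing off the face would remove a circle without adding weight. An arc of $F$ in a face with both ends on one edge cuts off a disk, which also lies in $Y$. Pushing across an outermost such disk would lower the weight. So $F$ meets the faces in normal arcs.

Let $\Delta$ be a tetrahedron. If some component of $F\cap\Delta$ is not a disk, then $F\cap\Delta$ compresses in one of the balls of $Y\cap\Delta$. The disk of $F$ removed by the corresponding swap must leave the interior of $\Delta$, so it contains a normal arc and the weight drops. Hence $F\cap\Delta$ consists of disks.

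Finally, suppose one of these disks meets an edge twice. Choose an innermost pair of points of that edge lying on a common disk $d$. The open segment between them misses $F$, since any other disk would meet it an even number of times. By convexity the segment lies in the ball of $Y\cap\Delta$ containing $d$. Together with an arc of $d$ it bounds a disk in this ball with interior missing $F$. Pushing across that disk would lower the weight.
\end{proof}

\begin{lem}\label{annulus}
An annulus $A$ properly embedded in a core $X$ cuts off from $X$ either a core or a \emph{$2$--handle}, that is, a ball meeting $\bdy X$ in two disks.
\end{lem}

\begin{proof}
If $A$ is incompressible, it is parallel into $\bdy X$, and removing the region of parallelism leaves a core. Otherwise the curves of $\bdy A$ bound disks $D$ and $D'$ in $\bdy X$. If these are disjoint, the sphere $D\cup A\cup D'$ bounds a ball in $X$, which is a $2$--handle. If $D\subset D'$, then $(\bdy X\setminus D')\cup A\cup D$ is obtained from $\bdy X$, up to a small isotopy, by swapping $D'$ for $A\cup D$. So it bounds a core in $X$.
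\end{proof}

\section{Basics of reducing and inflating ideal triangulations}
In this section $\T^*$ is an ideal triangulation of $\open M$ with $n$ tetrahedra.

\subsection{Reducing an ideal triangulation}\label{blocks}
A closed normal surface cuts each tetrahedron into product pieces together with either one truncated-tetrahedron or, if quadrilaterals are present, two truncated-prisms. A truncated-tetrahedron meets the faces in four hexagons. A truncated-prism meets them in two hexagons and two trapezoids.

From each of these non-product pieces shave off a thin neighborhood of the edges of $\T^*$ and of the trapezoids. We call what remains a \emph{block}, and the newly exposed disks its \emph{rectangles}. A tetrahedral block has four hexagons and six rectangles. A prism block is $(\text{hexagon})\times I$, with rectangles over three alternate sides of the hexagon. The blocks fit together along the hexagons to form a disjoint union $G\subset M$ of handlebodies, and the rectangles fit together to form disjoint annuli in $\bdy G$.

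We can taper the blocks so that they meet each face in a fixed small central hexagon. This shows that $G$ and its annuli depend, up to isotopy, only on which quadrilateral type, if any, occurs in each tetrahedron. It also shows that they are defined for each of the $4^n$ choices of at most one quadrilateral type per tetrahedron, whether or not the choice comes from a surface.

A \emph{candidate} is a component $H$ of $G$, for some choice that includes at least one quadrilateral type. It is a \emph{reduction} of $\T^*$ if disjoint $2$--handles in $M$ can be attached to $H$, one along each of its annuli, so that the result is a core.

\begin{lem}\label{reduce}
There is an algorithm to decide whether $\T^*$ has a reduction. If it does, the algorithm constructs an ideal triangulation of $\open M$ with fewer than $n$ tetrahedra.
\end{lem}

\begin{proof}
There are finitely many candidates. For each candidate $H$, let $W$ be the closure of $M\setminus H$, and use (B) to look for disks in $W$ bounded by the center curves of the annuli. If they all exist, make them disjoint by innermost-circle exchanges and thicken them to $2$--handles. Then use (C) to decide whether the union of $H$ and these handles is a core.

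The answer does not depend on the disks found. Indeed, if one system of disks gives a core, then $W$ is a collar with $1$--handles attached. So $W$ is irreducible, and any two systems of disks in $W$ with the same boundary are isotopic.

Suppose $H$ is a reduction. It contains a tetrahedral block. Otherwise it would be a solid torus with annuli essential in its boundary, and attaching the $2$--handles would leave only spheres in the boundary. Contract each chain of prism blocks in $H$ to a single hexagon. This pairs the faces of the tetrahedra that contribute tetrahedral blocks to $H$, and there are fewer than $n$ of these. Glue these truncated tetrahedra by this pairing. The result is $H$ with the neighborhoods of the edges restored, which is $H$ with a $2$--handle attached along each annulus. This is homeomorphic to $M$.
\end{proof}

\subsection{Inflating a spine}
Let $Q$ be the spine dual to $\T^*$. Then $M$ is the mapping cylinder of a map $p\colon\bdy M\to Q$, with $\bdy M=\bdy M\times\{0\}$. The preimage of the $1$--skeleton of $Q$ is a trivalent graph $\Theta$. It cuts $\bdy M$ into open disks, one for each side of each $2$--cell of $Q$.

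In each component of $\bdy M$ choose a trivalent graph whose complement is an open disk, such as the dual of a one-vertex triangulation. Let $\Gamma$ be the union of these graphs, placed in general position. Thus $\Gamma$ crosses $\Theta$ transversely, away from the vertices of both, and $p$ is injective on $\Gamma$ except for transverse crossings of edges inside the $2$--cells of $Q$. In the mapping cylinder put
$$P=Q\cup(\Gamma\times[0,1]).$$
Each edge of $\Gamma$ sweeps out a \emph{wall} of $P$, and each vertex of $\Gamma$ sweeps out a \emph{post}.

\begin{lem}\label{inflate}
The polyhedron $P$ is dual to a minimal-vertex triangulation $\T_\Gamma$ of $M$.
\end{lem}

\begin{proof}
Along a post, or at an ordinary point of $p(\Gamma)$, the link in $P$ is a theta graph. The remaining points of $p(\Gamma)$ are of three kinds.
\begin{enumerate}
\item[(i)] At the image of a vertex of $\Gamma$, the link is a circle with a tripod attached by its three ends.
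\item[(ii)] At a crossing, the link is a circle with two disjoint arcs attached at interleaved pairs of points.
\item[(iii)] At the image of a point of $\Gamma\cap\Theta$, the link is a theta graph with an arc joining two of its edges.
\end{enumerate}
In each case the link is $K_4$, so the point is a new vertex of $P$.

No component of $\Gamma$ lies in a disk of $\bdy M$, so each one meets $\Theta$. Hence, within a $2$--cell of $Q$, every component of $p(\Gamma)$ reaches the boundary of the cell, and $p(\Gamma)$ cuts the cell into disks. Each wall is a disk meeting $\bdy M$ in one arc. Each triple line of $P$ is an arc with both ends at vertices, or else a post.

Now take a truncated tetrahedron about each vertex of $P$, and pair their faces as the edges of $P$ dictate, leaving unpaired the faces dual to posts. By the preceding paragraph these make up $N(P)$, just as for a special spine. The complement $M\setminus P=(\bdy M\setminus\Gamma)\times[0,1)$ consists of one half-ball for each component of $\bdy M$. So coning off the components of the frontier of $N(P)$ recovers $M$, with one vertex in each boundary component.
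\end{proof}

\subsection{Comparing closed normal surfaces}

\begin{lem}\label{same}
The triangulation $\T_\Gamma$ has normal boundary. The closed normal surfaces of $\T_\Gamma$ correspond bijectively to those of $\T^*$, up to normal isotopy. Corresponding surfaces are isotopic in $M$, and boundary-linking surfaces correspond to vertex-linking surfaces.
\end{lem}

\begin{proof}
The walls and posts are dual to the edges and faces of $\T_\Gamma$ in $\bdy M$. Deleting their plates and beams from $N(P)$ leaves $N(Q)$, with the plates and beams of $Q$ subdivided. A closed normal surface of $\T_\Gamma$ misses $\bdy M$, and so lies in $N(Q)$.

At a new vertex of $P$ the link in $Q$ is a circle or a theta graph. A disk following an embedded cycle of this link is just part of a sheet parallel to a $2$--cell of $Q$, or part of a strip along an edge of $Q$. Likewise, a strip along $p(\Gamma)$ that avoids the wall is part of a sheet. So for surfaces in $N(Q)$, the description of normality in Section \ref{normal} is the same for $P$ as for $Q$. The number of sheets over a $2$--cell of $Q$ equals the number over each of its pieces in $P$, so the two sets of edge weights determine each other. This gives the bijection.

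Finally, $\bdy N(Q)$, pushed slightly inward, is the union of the vertex-linking surfaces of $\T^*$, and hence is normal in $\T_\Gamma$. It is also the frontier of a regular neighborhood of $\bdy M$ in $\T_\Gamma$, because $N(Q)$ is the union of the handles dual to the simplices not in $\bdy M$.
\end{proof}

\section{Constructing efficient triangulations}
We use the notions of efficiency of \cite{BJR}. A triangulation of $M$ is \emph{boundary-efficient} if every closed normal surface isotopic to a component of $\bdy M$ is boundary-linking. An ideal triangulation is \emph{end-efficient} if every such surface is vertex-linking. A normal annulus is \emph{thin edge-linking} if it is normally isotopic to the frontier of a small regular neighborhood of an edge. A triangulation of a manifold with boundary is \emph{$0$--efficient} if every properly embedded normal disk is vertex-linking. It is \emph{annular-efficient} if, in addition, every incompressible normal annulus is thin edge-linking.

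\begin{prop}\label{annular}
A minimal-vertex, boundary-efficient triangulation of $M$ is annular-efficient.
\end{prop}

\begin{proof}
Let $S$ be a normal surface that is a disk or an incompressible annulus, and let $V$ be a region of parallelism between $S$ and $\bdy M$. The complement of a small open regular neighborhood of $\bdy M\cup V$ is a convex core. By Lemma \ref{barrier} it contains a core $X$ with $\bdy X$ normal, and by hypothesis the components of $\bdy X$ are boundary-linking. So after a normal isotopy of $M$, we may assume $V$ lies in a small regular neighborhood of $\bdy M$. In particular, $V$ misses the barycenter of every simplex not in $\bdy M$. It also misses the segments joining the barycenter of each tetrahedron to the barycenters of its interior faces.

Give each triangle and quadrilateral of $S$ the transverse orientation pointing away from the barycenter of its tetrahedron. Two of them that meet in an interior face agree, since both point away from the barycenter of that face. As $S$ is connected and $V$ misses these barycenters, all of them point into $V$.

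It follows that no component of $V\cap\Delta$, for a tetrahedron $\Delta$, has two normal disks in its frontier. For the sides of two such disks facing away from that component would be disjoint, yet both would contain the barycenter. So each component is cut off by a single triangle or quadrilateral, and is a regular neighborhood of a vertex, edge or face of $\Delta$. Hence $V$ is a regular neighborhood of the subcomplex $K$ of simplices it contains. This subcomplex is connected and lies in $\bdy M$, so it has one vertex.

Suppose $K$ has $m$ edges and $t$ triangles. Let $s=2m-3t\ge0$ be the number of sides, in $\bdy M$, of edges of $K$ that do not border a triangle of $K$. Then
$$\chi(S)=\chi(V\cap\bdy M)=1-m+t=1-\tfrac12(s+t).$$
If $S$ is a disk, then $s=t=0$, so $K$ is a vertex and $S$ is vertex-linking. If $S$ is an annulus, then $s+t=2$. Each of the two boundary curves of $V\cap\bdy M$ runs along at least one of the $s$ sides. So $s=2$, $t=0$ and $m=1$, and $S$ is thin edge-linking.
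\end{proof}

The following is the main result of \cite{BJR}.

\begin{thm}\label{main}
Let $M\ne\mathbb B^3$ be a compact, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold with nonempty boundary. There is an algorithm that, given any triangulation of $M$, produces a minimal-vertex triangulation of $M$ with normal boundary that is boundary-efficient and annular-efficient.
\end{thm}

The remaining ingredient concerns ideal triangulations.

\begin{prop}\label{key}
An ideal triangulation $\T^*$ of $\open M$ that is not end-efficient has a reduction.
\end{prop}

\begin{proof}
Take a normal surface that is isotopic to a component of $\bdy M$ and is not vertex-linking, and add to it the vertex-linking surfaces of the other components. This gives a normal peripheral surface containing a quadrilateral. Among all such surfaces choose $F$ of least weight, and let $X$ be the core it bounds.

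Form the blocks of $F$ as in Section \ref{blocks}. Those in $X$ make up a union of candidates, whose annuli are properly embedded in $X$. The rest of $X$ consists of the product pieces and the shavings. It is an $I$--bundle having these annuli as its vertical boundary.

We claim that each of the annuli cuts off a $2$--handle from $X$. If not, then by Lemma \ref{annulus} one of them, $A$, cuts off a core $Y$. This core is convex, since its pieces come from those of $X$ by cutting along arcs and rectangles that miss the edges. The surface $\bdy Y$ lies in $F\cup A$, and $A$ has weight zero.

Choose a hexagon that $A$ crosses. An arc of $A$ cuts off from it a thin strip along a segment of an edge, and both ends of this segment lie on $F$. If the strip is not in $Y$, these two points are not on $\bdy Y$. If it is in $Y$, we remove them by pushing $\bdy Y$ across the strip. In either case $\open Y$ contains a peripheral surface of weight less than $\wt(F)$. By Lemma \ref{barrier} there is a core $X'\subset\open Y$ with $\bdy X'$ normal and $\wt(\bdy X')<\wt(F)$.

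By the choice of $F$, the surface $\bdy X'$ has no quadrilaterals, so it is the union of the vertex-linking surfaces. Then $X'$ meets each tetrahedron in a connected set that meets all six edges. This is impossible, since $X'$ misses $F$ and a quadrilateral of $F$ separates two opposite edges. The claim follows.

Choose such a $2$--handle for each annulus. The annuli are disjoint, so any two of these $2$--handles are disjoint, are nested, or together cover $X$. In the last case the complement of two disks in $\bdy X$ would lie in the union of two other disks, which is impossible in positive genus. So the maximal $2$--handles are pairwise disjoint. Removing them from $X$ leaves a connected manifold $H$ with none of the annuli in its interior. Thus $H$ is either a candidate or a component of the $I$--bundle, and $X$ is $H$ with a $2$--handle attached along each of its annuli.

If $H$ were a component of the $I$--bundle, then $X\cong M$ would be an $I$--bundle over a closed surface. Its boundary would then contain a sphere, or it would contain an essential vertical annulus. So $H$ is a candidate, and it is a reduction.
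\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use (A) to pass from the given triangulation to an ideal triangulation. Apply Lemma \ref{reduce} for as long as there is a reduction. The number of tetrahedra falls at each step, so we reach an ideal triangulation $\T^*$ with no reduction. It is end-efficient by Proposition \ref{key}.

Now choose $\Gamma$ and construct the minimal-vertex triangulation $\T_\Gamma$ of Lemma \ref{inflate}. By Lemma \ref{same} it has normal boundary and is boundary-efficient. By Proposition \ref{annular} it is annular-efficient.
\end{proof}

The first paragraph of this proof also turns any ideal triangulation of $\open M$ into an end-efficient one, which is Theorem 4.10 of \cite{BJR}.

\section{Finiteness of boundary slopes}
The \emph{boundary slopes} of a surface are the isotopy classes in $\bdy M$ of its boundary curves. In this section $M$ is any compact, connected, orientable $3$--manifold with nonempty boundary. We quote two further facts.
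\begin{enumerate}
\item[(D)] If $M\ne\mathbb B^3$ has a $0$--efficient triangulation, then $M$ is irreducible and $\bdy$--irreducible, and the triangulation is minimal-vertex and contains no normal $2$--sphere \cite[Proposition 5.15]{JR-0eff}.
\item[(E)] In a one-vertex triangulation of a closed surface, every trivial normal curve is vertex-linking \cite[Lemma 3.4 and the remark after Lemma 3.5]{JS}.
\end{enumerate}

\begin{lem}\label{finger}
In a minimal-vertex triangulation, let $A$ be a thin edge-linking annulus about an edge $e\subset\bdy M$. Suppose $F$ is a normal surface such that $F+A$ is defined and has no vertex-linking disk as a component. Then every boundary slope of $F+A$ is a boundary slope of $F$ or the slope of $e$.
\end{lem}

\begin{proof}
If $F$ misses $e$, the sum is a disjoint union, and both curves of $\bdy A$ are isotopic to $e$. So assume $F$ meets $e$, and let $v$ be the vertex of $e$.

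The annulus $A$ has a quadrilateral about each copy of $e$ in a tetrahedron, and a triangle at each corner at $v$ that is not an end of a copy of $e$. Since the sum is defined, no quadrilateral of $F$ meets $e$. So the normal disks of $F$ at a point of $F\cap e$ are triangles. Consecutive ones share a normal arc, so they all cut off the same end of $e$, and we say the point \emph{belongs} to that end. If points belonged to both ends, $F+A$ would contain every triangle type at $v$, contrary to hypothesis. So we can orient $e$ so that all points of $F\cap e$ belong to its initial end.

Let $x$ be the last of these points. Isotope $\bdy F$ by pushing a finger from $x$ along $e$ to its terminal end and then across $v$. In each of the two boundary triangles at $e$, the arc ending at $x$ becomes an arc parallel to $e$. The tip of the finger goes around $v$, and adds an arc at every corner at $v$ except the two at the terminal end of $e$. The net gain is two arcs parallel to $e$, and one arc at every corner at $v$ except the four at the ends of $e$. These are exactly the arcs of $\bdy A$. So $\bdy(F+A)$ is isotopic to $\bdy F$.
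\end{proof}

\begin{thm}\label{slopes}
Let $\T$ be an annular-efficient triangulation of $M$ and let $c\ge0$. The connected normal surfaces $F$ in $\T$ with $\chi(F)\ge-c$ have only finitely many boundary slopes in all.
\end{thm}

\begin{proof}
We may assume that $M\ne\mathbb B^3$ and that $F$ is not a vertex-linking disk. As $F$ is connected, no summand of $F$ has a vertex-linking disk as a component. By (D) there are no normal spheres, and hence no normal projective planes. So when $F$ is written as a sum of fundamental surfaces, every term has $\chi\le0$, and at most $c$ terms have $\chi<0$.

Group equal terms with $\chi=0$ in pairs, leaving at most one of each unpaired. The sum of a pair is a closed surface or a union of annuli, since twice a M\"obius band is an annulus. Thus $F=F_0+F_1+A_1+\dots+A_k$, where $F_0$ belongs to a finite list depending only on $\T$ and $c$, the surface $F_1$ is a sum of closed surfaces and compressible annuli, and each $A_i$ is an incompressible annulus.

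A compressible annulus has trivial boundary curves by (D), and these are vertex-linking by (E). So $\bdy(F_0+F_1)$ is the disjoint union of $\bdy F_0$ and trivial curves. Each $A_i$ is thin edge-linking. Its edge lies in $\bdy M$, because a thin annulus about an interior edge is compressible. Adding the $A_i$ one at a time and applying Lemma \ref{finger}, we find that every boundary slope of $F$ is trivial, is a boundary slope of $F_0$, or is the slope of an edge in $\bdy M$.
\end{proof}

\begin{cor}
Let $M$ be as in Theorem \ref{main} and let $c\ge0$. The connected, incompressible and $\bdy$--incompressible surfaces in $M$ with $\chi\ge-c$ have only finitely many boundary slopes in all.
\end{cor}

\begin{proof}
Disks have trivial boundary. Any other such surface with boundary is isotopic to a normal surface in the triangulation given by Theorem \ref{main} \cite{Hak}. Apply Theorem \ref{slopes}.
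\end{proof}

\section{Summary}
Lemma \ref{reduce} and Proposition \ref{key} take the place of the crushing theorems \cite[Theorems 4.1 and 7.1]{JR-0eff} and of the exchange-annulus argument of \cite[Theorems 4.6 and 4.7]{BJR}. Choosing $F$ of least weight deals with product regions and cycles of prisms together, and no cell-like maps are needed. The algorithm never has to find $F$, because the reduction depends only on its quadrilateral types.

The pieces used in Section \ref{blocks}, and the face pairing through chains of prisms, come from \cite{JR-0eff}. B.~Burton \cite{Bur} gives a simpler account of crushing, in which the result also depends only on quadrilateral types. Simplifying a spine by cutting along normal surfaces and inessential annuli goes back to Matveev \cite[Sections 2.2 and 4.2]{Mat}. The two outcomes of Lemma \ref{annulus}, as we use them, correspond to Lackenby's annular simplifications and to his enlargement of the parallelity bundle \cite[Section 5]{Lac}. Proposition \ref{key} also shows that a minimal ideal triangulation is end-efficient, which is deduced from crushing in \cite{JRST}.

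Lemmas \ref{inflate} and \ref{same} take the place of the construction in \cite{JR-inf} and of \cite[Theorem 3.5]{BJR}. The polyhedron $P$ is not new. For torus boundary, Martelli and Petronio \cite[Section 2.1]{MP} attach such walls to a spine to show that their skeleta exist. We use it because it makes the comparison of closed normal surfaces immediate.

The barrier step in Proposition \ref{annular} is that of \cite[Proposition 4.5]{BJR}, to which we add the identification of $V$. Section 5 follows the outline of \cite[Section 5]{BJR}, with a finger move on the boundary in place of the study of regular exchanges.

We have not reproved the auxiliary algorithms of \cite{BJR} that test a given triangulation for efficiency, nor the correspondence of normal surfaces for arbitrary inflations. Neither is needed for Theorem \ref{main} or for its application to slopes.

\end{document}
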